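\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\head}[1]{\medskip \noindent {\bf #1 }\nopagebreak}
\newcommand{\A}{\mathbf{A}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Quasi-isometric embeddings of a class of solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peng showed that quasi-isometries between non-degenerate, unimodular, split abelian-by-abelian Lie groups are at bounded distance from standard maps. We determine what happens without surjectivity. If the domain has no rank one factor, every quasi-isometric embedding into a non-degenerate split abelian-by-abelian group of the same rank is at bounded distance from a product map. If the domain has a rank one factor, this is false. We also give a sharp condition on the two sets of roots under which the product map has to be standard.
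\end{abstract}

\tableofcontents

\section{Introduction}
A map $\phi$ between metric spaces is a \emph{$(\kappa,C)$ quasi-isometric embedding} if
\[ \kappa^{-1}d(p,q)-C\le d(\phi(p),\phi(q))\le\kappa\, d(p,q)+C \]
for all $p,q$. Unlike a quasi-isometry, it need not have coarsely dense image.

Let $G=\HH\rtimes\A$ and $G'=\HH'\rtimes\A'$ be non-degenerate split abelian-by-abelian Lie groups, and let $\Delta\subset\A^*$, $\Delta'\subset\A'^*$ contain one root from each root class (see Section \ref{groups} for definitions). Peng \cite[Theorem 5.3.6]{P2} proved that when both groups are unimodular, every quasi-isometry $G\to G'$ is at bounded distance from a standard map, up to a left translation. We extend this theorem to embeddings.

Call $G$ \emph{balanced} if some combination of all its roots with positive coefficients vanishes. Unimodular groups are balanced. A \emph{product map} is a map $g\times f:(x,t)\mapsto(g(x),f(t))$.

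\begin{theorem}\label{main}
Suppose that $G$ is balanced and has no rank one factor, and that $G'$ has the same rank as $G$. Then every $(\kappa,C)$ quasi-isometric embedding $\phi:G\to G'$ is within distance $D=D(\kappa,C,G,G')$ of a product map $g\times f$. The map $f:\A\to\A'$ is a quasi-isometry. It takes each half-space $\{\alpha\ge a\}$, $\alpha\in\Delta$, to within Hausdorff distance $D$ of a convex polyhedron bounded by translates of root kernels of $G'$.
\end{theorem}

No assumption is made on the number or position of the roots of $G'$. In contrast with the surjective case, $f$ need not be close to an affine map, and we can say exactly what goes wrong. A linear isomorphism $M:\A\to\A'$ is \emph{admissible} if every $\alpha\in\Delta$ is a positive multiple of $\beta\circ M$ for some $\beta\in\Delta'$. Put
\[ \cC_\alpha=\{c\in\A:\ \alpha'(c)\le0\text{ for all }\alpha'\in\Delta\setminus\{\alpha\}\}, \]
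and call $\alpha$ \emph{critical} if $\cC_\alpha\ne\{0\}$, that is, if the other roots do not span $\A^*$ positively. A \emph{bend along $\alpha$} is a pair of admissible maps $M_-,M_+$ with
\[ M_+t=M_-(t-\alpha(t)c),\qquad c\in\cC_\alpha,\quad 0<\alpha(c)<1 . \]
Its \emph{bent map} equals $M_-$ on $\{\alpha\le0\}$ and $M_+$ on $\{\alpha\ge0\}$.

\begin{theorem}\label{standard}
Let $G$, $G'$ be as in Theorem \ref{main}. If $(\Delta,\Delta')$ has no bend, then every quasi-isometric embedding $G\to G'$ is at bounded distance from a standard one (Definition \ref{defstandard}). If $(\Delta,\Delta')$ has a bend, then this fails for some unimodular group whose set of root classes is $\Delta'$.
\end{theorem}

\begin{corollary}\label{cases}
In Theorem \ref{main}, $\phi$ is at bounded distance from a standard embedding in each of the following cases:
\begin{enumerate}
\item $G$ has no critical root;
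\item $|\Delta'|\le|\Delta|$;
\item $\phi$ is a quasi-isometry.
\end{enumerate}
Condition (i) is also necessary for the conclusion to hold for all $G'$ and $\phi$.
\end{corollary}

Case (iii) contains Peng's theorem for groups without rank one factors. The remaining groups are excluded for a reason.

\begin{theorem}\label{rankone}
If $G$ is balanced and has a rank one factor, then some quasi-isometric embedding of $G$ into a group $G'$ of the same rank is not at bounded distance from any product map.
\end{theorem}

Equality of ranks cannot be dropped either: $G$ embeds in $G\times\mathrm{Sol}$ as the graph of any Lipschitz map to a vertical line.

\head{Earlier work} Peng's proof \cite{P1,P2} extends the coarse differentiation of Eskin, Fisher and Whyte \cite{EFW1,EFW2}, which Ferragut \cite{Fe} adapted to horospherical products. The recent proof of quasi-isometric rigidity of polycyclic groups \cite{OA} shows that self quasi-isometries of any unimodular real-triangulable group are affine on heights up to bounded error. These results concern coarsely surjective maps. Embeddings in equal rank were studied for symmetric spaces by Fisher and Whyte \cite{FW} and by Nguyen \cite{Ng}. There too a linear condition on the roots separates rigid cases from exotic ones, and Theorem \ref{standard} is modelled on that dichotomy.

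\subsection{Proof outline}
Restrict $\phi$ to a randomly chosen flat, project to $\A'$ and rescale. The limit is a Lipschitz map $\A\to\A'$ for which certain components of sublevel sets are trapped in root half-spaces. We call such maps \emph{confining}. In Section \ref{basins} a degree argument shows that they are affine near almost every point. In Section \ref{aligning} we prove that they are local homeomorphisms, by showing that an affine region with extremal derivative spreads along a cone. In the last section we compare different flats and prove that $\phi$ respects height up to a sublinear error. We then make the error bounded by showing that flats go to flats, an order of argument taken from \cite{EFW1,P2}. The examples come at the end.

\section{Preliminaries}

\subsection{The groups and their metrics}\label{groups}
By a \emph{non-degenerate split abelian-by-abelian} group we mean a group in the normal form of \cite[Section 2.1]{P2}, with the root spaces collected into classes. Thus $G=\HH\rtimes\A$, where $\A=\R^n$ and $\HH=\bigoplus_{\alpha\in\Delta}V_\alpha$. The finite set $\Delta\subset\A^*\setminus\{0\}$ spans $\A^*$, and no two of its elements are positive multiples of each other. An element $t\in\A$ acts on $V_\alpha\neq0$ by $\exp(\alpha(t)\Theta_\alpha)$, where $\Theta_\alpha$ has positive real eigenvalues. The \emph{rank} is $n$, and we call the elements of $\Delta$ \emph{roots}. The \emph{height} of a point $(x,t)$ is $t$, and the \emph{flat} $x$ is $\{x\}\times\A$.

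Give $V_\alpha$ an inner product with $\langle\Theta_\alpha x,x\rangle>0$ for $x\ne0$. Let $\rho_\alpha(x,x')$ be the number $s$ for which $|e^{-s\Theta_\alpha}(x_\alpha-x'_\alpha)|=1$, or $-\infty$ if $x_\alpha=x'_\alpha$. The \emph{$\rho_\alpha$-ball of level $a$}, $\{\rho_\alpha(x,\cdot)\le a\}\subset V_\alpha$, has volume proportional to $e^{a\operatorname{tr}\Theta_\alpha}$, and
\begin{equation}\label{chain}
\rho_\alpha(x_0,x_m)\le\max_i\rho_\alpha(x_{i-1},x_i)+O(\log m).
\end{equation}
Writing $\asymp$ for equality up to multiplicative and additive constants, a left invariant Riemannian metric satisfies
\begin{equation}\label{dist}
d((x,t),(x',t'))\asymp|t-t'|+\max_\alpha\,(\rho_\alpha(x,x')-\alpha(t))^+ .
\end{equation}
For the upper bound, correct the coordinates one at a time, each in the half-space $\{\alpha\ge\rho_\alpha(x,x')\}$. For the lower bound, note that a path of length $d$ starting at height $t$ changes $e^{-\alpha(t)\Theta_\alpha}x_\alpha$ by at most $e^{O(d)}$.

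\begin{definition}\label{defstandard}
A \emph{standard embedding} is a map $(x,t)\mapsto(g(x),Mt+t_0)$ with $M$ admissible and $g$ as follows. If $\beta M=\lambda\alpha$ with $\lambda>0$, then $g_\beta(x)$ depends only on $x_\alpha$ and is a bilipschitz embedding $(V_\alpha,e^{\lambda\rho_\alpha})\to(V'_\beta,e^{\rho_\beta})$. All other coordinates of $g$ are constant.
\end{definition}

By (\ref{dist}) such maps are quasi-isometric embeddings.

\head{Factors} Take the finest partition $\Delta=\bigsqcup\Delta_i$ such that $\A^*$ is the direct sum of the spans of the $\Delta_i$. It gives splittings $\A=\bigoplus\A_i$ and $G=\prod G_i$, and the $G_i$ are the \emph{factors} of $G$. A \emph{circuit} is a minimal linearly dependent set of roots. Any two roots of the same factor lie in a common circuit \cite[Chapter 4]{Ox}.

Unless stated otherwise, $G$ and $G'$ are as in Theorem \ref{main}. We rescale the roots so that $\sum_{\Delta}\alpha=0$, and hence $\sum_{\Delta_i}\alpha=0$, and so that each $\beta\in\Delta'$ has norm one. We write $\alpha\nparallel\xi$ if $\alpha$ is not a real multiple of $\xi$. The hypotheses on $G$ give:
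\begin{itemize}
\item[(R1)] For every $\xi\ne0$, the roots $\alpha\nparallel\xi$ span $\A^*$.
\item[(R2)] For every $\alpha_0\in\Delta$, the functional $-\alpha_0$ is a positive combination of a linearly independent set $I(\alpha_0)\subset\Delta$.
\item[(R3)] $\max_\alpha\alpha(t)$ is comparable to $|t|$.
\end{itemize}

\subsection{Notations}
The letter $C$ also denotes constants that may change from line to line. The \emph{rescaling} of a map $f$ with centre $p$ and ratio $r$ is $t\mapsto(f(p+rt)-f(p))/r$. Locally uniform limits of these along $r\to0$ and $r\to\infty$ are \emph{blow-ups} and \emph{blow-downs}. Under limits of uniformly Lipschitz maps, derivatives and Jacobians converge weakly. A value is \emph{regular} if $f$ is differentiable at all its preimages. Almost every value of a Lipschitz map $\A\to\A'$ is regular.

An \emph{affine region} of $f$ is a component of the open set where $f$ is locally affine. To \emph{normalize $M=\id$}, for $M$ admissible, is to identify $\A'$ with $\A$ by $M$. Each $\alpha\in\Delta$ is then a positive multiple of an element of $\Delta'$.

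\section{Basins, bends and folds}\label{basins}

\subsection{Definitions}
Let $\Omega$ be an open subset of $\A$, or a \emph{double}: two copies of an open subset, called sheets, glued along their intersections with a closed half-space. In both cases roots are functions on $\Omega$.

\head{Basins} For $f:\Omega\to\A'$ and $\beta\in\A'^*$, a \emph{$\beta$-basin of level $a$} is a path component of $\{\beta f<a\}$.

\begin{definition}
Let $I\subset\Delta$. A locally $L$-Lipschitz map $f:\Omega\to\A'$ is \emph{$(L,I)$-confining} if for all $p\in\Omega$, $\alpha\in I$ and $r>0$ there is $\beta\in\Delta'$ such that the $\beta$-basin of level $\beta f(p)+r/L$ containing $p$ lies in $\{\alpha\le\alpha(p)+r\}$. When $I=\Delta$ we say \emph{$L$-confining}, or just \emph{confining}.
\end{definition}

The property passes to open subsets and to rescalings. Its failure is witnessed by finitely many paths satisfying strict inequalities, so it also passes to locally uniform limits.

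\begin{lemma}\label{derivative}
Let $f$ be $(L,I)$-confining, where $I$ spans $\A^*$, and suppose $f$ is differentiable at $p$ (in one sheet). Then $df(p)$ is invertible, and for each $\alpha\in I$ there is a unique $\beta=\beta(p,\alpha)\in\Delta'$ such that $\beta\circ df(p)$ is a positive multiple of $\alpha$. The supremum of $\alpha$ on the $\beta$-basin of level $\beta f(p)+\delta$ containing $p$ tends to $\alpha(p)$ as $\delta\downarrow0$.
\end{lemma}

\begin{proof}
One $\beta$ works in the definition for a sequence $r\to0$. If $\beta(df(p)e)\le0<\alpha(e)$, then for small $r$ the basin contains the segment from $p$ to $p+2re/\alpha(e)$, which is impossible. So $\beta\circ df(p)$ is positive on $\{\alpha>0\}$ and is a positive multiple of $\alpha$. The rest follows.
\end{proof}

In particular $f$ has local degree $\pm1$ at each preimage of a regular value.

\head{The sets $E(p,\delta)$} In the situation of the lemma, suppose that some vector $u$ has $\alpha(u)<0$ for all $\alpha\in I$. Let $E(p,\delta)$ be the intersection of the above basins over $\alpha\in I$. The functionals $\beta(p,\alpha)$ are negative on $df(p)u$. Hence there is a unit vector $\omega=\omega(p)$ on which they are all at most $-c_1$, where $c_1>0$ depends only on $\Delta'$. We record two immediate facts.
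\begin{itemize}
\item[(E1)] The ray $f(p)+\tau\omega$, $\tau\ge0$, misses the image of the boundary of $E(p,\delta)$ in $\Omega$.
\item[(E2)] If $z\in E(p,\delta)$ and $f(z)=f(p)+\tau\omega$, then $E(p,\delta)$ contains every path from $z$ of length at most $c_1\tau/L$.
\end{itemize}

\head{Light maps} Say that $f$ is \emph{light} if the diameter of every path is at most a constant times the diameter of its image. By (R3), confining maps on open subsets of $\A$ are light, so $|df^{-1}|\le C$. If $f$ is a locally $L$-confining local homeomorphism, its local inverses are $C$-Lipschitz. Lifting segments then shows that $f$ is $C$-bilipschitz on $B(p,r/C)$ whenever $B(p,r)\subset\Omega$, and that $f$ is a $C$-bilipschitz homeomorphism onto $\A'$ if $\Omega=\A$. Here $C$ depends only on $L$ and $\Delta$.

\subsection{Improving almost linear maps}

\begin{proposition}\label{improve}
Let $f_k$ be $L$-confining maps on the unit ball $B$ that converge uniformly to a linear map $M$. Assume that either
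\begin{itemize}
\item[(a)] $\partial_vf_k\to Mv$ in $L^1(B)$, for a vector $v$ with nonzero component in every $\A_i$, or
\item[(b)] the $f_k$ are injective.
\end{itemize}
Then there is a neighbourhood of $0$ on which $f_k$ is affine for all large $k$.
\end{proposition}

\begin{proof}
The limit $M$ is confining, hence admissible. Normalize $M=\id$, and write $f=f_k$ and $\epsilon=\sup|f-\id|$. Below, ``near $0$'' refers to a neighbourhood independent of $k$, which is shrunk finitely many times. For $a$ near $0$, let $D_\alpha(a)$ be the $\alpha$-basin of level $a$ containing the convex set $B\cap\{\alpha<a-\epsilon|\alpha|\}$, and let $\psi_\alpha(a)$ be the supremum of $\alpha$ on it. The function $\psi_\alpha$ is nondecreasing.

\head{Step 1.} We claim that for every basis $I\subset\Delta$ and almost every $y$ near $0$,
\begin{equation}\label{section}
f(p)=y,\quad\text{where } \alpha(p)=\psi_\alpha(\alpha(y))\text{ for all }\alpha\in I.
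\end{equation}
Take $y$ regular, with each $\psi_\alpha$ continuous at $\alpha(y)$. The fibre over $y$ is finite, nonempty, and within $\epsilon$ of $y$. Let $p$ minimize $\sum_I\alpha$ on it. Every other point of the fibre has a larger value of some $\alpha\in I$. So for small $\delta$, $p$ is the only point of the fibre in $E=E(p,\delta)$, and $\deg(f,E,y)=\pm1$. By (E1) the degree at $y+\omega/2$ is the same, so $E$ contains a point within $\epsilon$ of $y+\omega/2$.

It follows that for $\beta=\beta(p,\alpha)$, the $\beta$-basin used to define $E$ contains the convex set $B\cap\{\beta<\beta(y)-C\epsilon\}$. On this set $\alpha\le\alpha(y)+C\epsilon$, so the angle between $\alpha$ and $\beta$ tends to zero with $\epsilon$. Since $\Delta'$ is finite, $\beta$ is a positive multiple of $\alpha$ for large $k$, and the basin is one of the $D_\alpha(a)$. Letting $\delta\to0$ in Lemma \ref{derivative} gives (\ref{section}).

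\head{Step 2.} By (\ref{section}), $\psi_\alpha=\id+O(\epsilon)$ near $0$. Moving points of $D_\alpha(a)$ towards the maximum of $\alpha$ on $\overline B$ shows that $\psi_\alpha(a+s)\ge\psi_\alpha(a)+s/C$. So the monotone inverse $\gamma_\alpha$ of $\psi_\alpha$ is $C$-Lipschitz. Its intervals of constancy come from the jumps of $\psi_\alpha$. Call their interiors \emph{gaps}, and let $S_\alpha$ be the complement of the gaps. By continuity, (\ref{section}) gives, for $p$ near $0$,
\begin{equation}\label{split}
\alpha(p)\in S_\alpha\text{ for all }\alpha\in I\quad\Longrightarrow\quad\alpha f(p)=\gamma_\alpha(\alpha(p))\text{ for all }\alpha\in I .
\end{equation}
Let $\Gamma$ be a circuit, with relation $\sum_\Gamma m_\alpha\alpha=0$. A single set of roots completes every $\Gamma\setminus\{\alpha\}$ to a basis. Hence (\ref{split}) implies
\begin{equation}\label{cauchy}
\sum_\Gamma m_\alpha\gamma_\alpha(a_\alpha)=0\quad\text{whenever the $a_\alpha\in S_\alpha$ are near $0$ and }\sum_\Gamma m_\alpha a_\alpha=0 .
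\end{equation}

\head{Step 3.} We show that there are no gaps near $0$. In case (b) this is immediate from (\ref{split}). In case (a), fix a small interval $J$ about $0$. Each $S_\alpha\cap J$ has measure at least $|J|/C$, because $\gamma_\alpha$ is Lipschitz. If $\alpha(v)\ne0$ and $\alpha\in I$, then $\alpha(\partial_vf)=\gamma_\alpha'(\alpha(p))\alpha(v)$ almost everywhere on the product set in (\ref{split}). So $\int_{S_\alpha\cap J}|\gamma'_\alpha-1|\to0$. As $\int_{S_\alpha\cap J}\gamma_\alpha'\to|J|$, we get $|J\setminus S_\alpha|\to0$. Call a root with this last property \emph{full}.

Suppose a circuit contains distinct roots $\alpha_1,\alpha_2,\alpha_3$, that the first two are full, and that $(a_3,a_3')$ is a gap of $\alpha_3$ near $0$. Fix the other variables in (\ref{cauchy}) within $O(\epsilon)$ of $0$. For a set of $a_1$ of positive measure, (\ref{cauchy}) applies to two triples $(a_1,a_2,a_3)$ and $(a_1',a_2,a_3')$, where $a_1'\ne a_1$. Subtracting gives $\gamma_{\alpha_1}(a_1)=\gamma_{\alpha_1}(a_1')$, so $a_1$ is an endpoint of a gap. There are only countably many of those, a contradiction. So $\alpha_3$ has no gaps near $0$. In particular it is full, and the same argument then applies to $\alpha_1$ and $\alpha_2$.

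Given any root $\alpha$, by (R1) its factor contains a root $\alpha_1\nparallel\alpha$ with $\alpha_1(v)\ne0$. A circuit through $\alpha$ and $\alpha_1$ has at least three elements, and at least two of them are nonzero on $v$. So $\alpha$ has no gaps near $0$.

Finally, every root lies in a circuit with at least three elements. Differentiating (\ref{cauchy}) for such a circuit gives $\gamma_\alpha'(a)=\gamma'_{\alpha'}(a')$ for distinct $\alpha,\alpha'\in\Gamma$ and almost every pair $(a,a')$ near $0$. So the $\gamma_\alpha$ are affine near $0$, and by (\ref{split}) so is $f$.
\end{proof}

Rescaling at Lebesgue points of $df$, we obtain:

\begin{corollary}\label{ae}
A confining map is affine near almost every point.
\end{corollary}

\subsection{Maps whose Jacobian has one sign}

\begin{lemma}\label{onesign}
A confining map on an open subset of $\A$ whose Jacobian has the same sign almost everywhere is a local homeomorphism.
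\end{lemma}

\begin{proof}
Since $df$ and $df^{-1}$ are bounded, $f$ is quasiregular for a suitable orientation. By Reshetnyak's theorem it is open and discrete, and every point has a normal neighbourhood \cite[Section I.4]{Ri}. So we may assume that $f:N\to B$ is a proper open map from a domain onto a ball centred at $0$, with $f^{-1}(0)=\{0\}$. Every component of the preimage of a connected open set maps onto that set. All regular values have the same number $d$ of preimages, and it suffices to show that $d=1$.

There is one $\beta$-basin of each positive level, since each contains $0$. For small negative levels there are at most $d$, and their number cannot increase with the level. So just below level $0$ they form finitely many nested families. Hence there is $\eta>0$ such that the supremum of a root on a basin of level in $(-\eta,0)$ never lies in $(0,\eta)$. Let $p$ be a point of differentiability near $0$ with $\alpha(p)>0$, and let $\beta=\beta(p,\alpha)$. By Lemma \ref{derivative} we must have $\beta f(p)\ge0$, and then
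\[ \beta f(q)\le\beta f(p)\ \Longrightarrow\ \alpha(q)\le\alpha(p)\qquad(q\in N). \]
This has two consequences. First, $\alpha$ takes at most one positive value on each regular fibre near $0$, and by openness on each fibre near $0$. Second, letting $p\to0$, there is $\beta_\alpha\in\Delta'$ with $\beta_\alpha f>0$ on $\{\alpha>0\}$.

Fix a root $\alpha_0$ and a small ball $N_0\subset N$ about $0$. Let $P$ be the set of $p\in N_0\cap\{\alpha_0>0\}$ whose whole fibre lies in $\{\alpha_0>0\}$. It is open because $f$ is proper. It is relatively closed because $\alpha_0$ is constant on such fibres and $f$ is open. To see that it is nonempty, take a small $t$ on which all $\alpha\in I(\alpha_0)$ are positive, and a value $y\notin f(\ker\alpha_0)$ close to $-f(t)$. Then $\beta_\alpha(y)<0$ for $\alpha\in I(\alpha_0)$. So these roots are nonpositive on the fibre over $y$, and $\alpha_0$ is positive on it.

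Thus $P=N_0\cap\{\alpha_0>0\}$. If now $p\in N_0$ is positive for a basis of roots, all these roots are constant on its fibre. So $d=1$.
\end{proof}

\begin{lemma}\label{bend}
Let $h:\A\to\A'$ be a confining homeomorphism, and $U$ an affine region with derivative $M$. Suppose an open ball in $U$ touches $\partial U$ at $p$, with outward conormal $\xi$. Then some blow-up of $h$ is a bent map along a root proportional to $\xi$, and equals $M$ on $\{\xi\le0\}$.
\end{lemma}

\begin{proof}
Normalize $M=\id$. For $h$ and its blow-ups, basins are entire sublevel sets. A blow-up $h'$ at $p$ is the identity on $\{\xi\le0\}$, and $h'\ne\id$ by Proposition \ref{improve}(b). A root $\alpha\nparallel\xi$ takes every value on $\{\xi<0\}$, so Lemma \ref{derivative} gives $\alpha h'\ge\alpha$ everywhere. By (R3) this cannot hold for all roots. So $\xi$ is proportional to a root.

In particular only finitely many normal directions occur for balls in $U$ touching $\partial U$. Shrink our ball so that it touches only at $p$. Near its centre, the distance to $\partial U$ then has constant gradient. Hence $U$ contains a half-ball centred at $p$ whose flat face lies in $\partial U$.

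Let $\gamma_{\alpha\beta}(a)$ be the infimum of $\beta h$ on $\{\alpha\ge a\}$. As $h$ is bilipschitz, this function is either identically $-\infty$ or increasing and bilipschitz. Confinement says that
\[ \alpha\circ h^{-1}=\min_\beta\ \gamma_{\alpha\beta}^{-1}\circ\beta, \]
the minimum being over those $\beta$ with $\gamma_{\alpha\beta}$ finite. Choose $q$ in the flat face such that, for all $\alpha\nparallel\xi$, the finite $\gamma_{\alpha\beta}$ are differentiable at $\alpha(q)$. Let $h''$ be a blow-up at $q$. For $\alpha\nparallel\xi$, the function $\alpha\circ h''^{-1}$ is a minimum of linear functions and equals $\alpha$ on $\{\xi\le0\}$. So it is $\alpha-s_\alpha\xi^+$ with $s_\alpha\ge0$. By (R1), $h''^{-1}(y)=y+\xi(y)^+c$ for a vector $c$ with $\alpha(c)\le0$ for all $\alpha\nparallel\xi$. Again $c\ne0$ by Proposition \ref{improve}(b). Some root $\alpha_0$ is positive on $c$. It is proportional to $\xi$, and $c\in\cC_{\alpha_0}$. Since $h''$ is a homeomorphism, it is a bent map along $\alpha_0$, whichever sign $\xi/\alpha_0$ has. Its two pieces are admissible by Lemma \ref{derivative}.
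\end{proof}

\begin{lemma}\label{fold}
No confining map $g:\A\to\A'$ is linear on $\{\xi\le0\}$ and has Jacobian of the opposite sign almost everywhere on $\{\xi>0\}$.
\end{lemma}

\begin{proof}
Normalize the linear piece to be $\id$, and let $P=\ker\xi$. By Lemma \ref{onesign} and path lifting, $g$ maps each component of $\{\xi>0\}\setminus g^{-1}(P)$ homeomorphically onto one side of $P$, with $C$-Lipschitz inverse. Each component that meets the unit ball contains a ball of definite radius at bounded distance from $0$, so there are finitely many of them. The closure of one of them therefore contains an open piece of $P$.

Blow up at a point of this piece. The inverse branch converges to a bilipschitz map from a closed half-space to $\{\xi\ge0\}$ which fixes $P$, and which is onto by invariance of domain. So we may assume that $g$ is a bilipschitz homeomorphism from $\{\xi\ge0\}$ to a closed half-space. As it reverses orientation, this half-space is $\{\xi\le0\}$.

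Now $\{\beta g<a\}$ is connected if $\beta\nparallel\xi$. If $\beta$ is proportional to $\xi$, then all of $P$ is within bounded distance of any given $\beta$-basin, so the roots $\alpha\nparallel\xi$ are unbounded above on that basin. Let $q\in\{\xi>0\}$ be a point of differentiability and $q^*=g(q)$, so that $g(q^*)=g(q)$. For $\alpha\nparallel\xi$ we get $\beta(q,\alpha)\nparallel\xi$, and Lemma \ref{derivative} gives $\alpha(q^*)\le\alpha(q)$. The same lemma at $q^*$ gives the reverse inequality. By (R1), $q=q^*$, which is absurd.
\end{proof}

\section{Aligning the orientation of affine regions}\label{aligning}
This section proves that the sign condition in Lemma \ref{onesign} holds automatically.

\begin{theorem}\label{localhomeo}
Every confining map on an open subset of $\A$ is a local homeomorphism.
\end{theorem}

Let $\Sigma(f)$ be the set of points with no neighbourhood on which the Jacobian of $f$ has one sign almost everywhere. We must show that it is empty. Suppose otherwise. Among all confining $f$ with $\Sigma=\Sigma(f)\ne\emptyset$, and all subspaces $W\subset\A$ such that $df|_W$ is almost everywhere constant, fix a pair with $\dim W$ maximal. Then $W\ne\A$.

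\subsection{An extremal derivative}
For $p\in\Sigma$, let $\cM(p)$ be the set of limits of $df(q)$ as $q\to p$ through affine regions. It is a nonempty compact set of admissible maps, and depends upper semicontinuously on $p$. Such a set-valued function on a Baire space has a point of continuity \cite{Fo}. Fix one, $p_0\in\Sigma$, and put $\cM=\cM(p_0)$. Let $\cL$ be the set of limits of rescalings of $f$ with centres tending to $p_0$ and ratios tending to $0$. It is closed under rescalings and limits.

Let $\|t\|=\max_i\sum_{\alpha\in\Delta_i}|\alpha(t)|$. Take an auxiliary Euclidean norm $|\cdot|_*$ on $\A'$, and choose $M_0\in\cM$ and $v$ with $\|v\|\le1$ to maximize $|M_0v|_*$. By making the norm small enough on $df(W)$, we ensure that $v\notin W$. Put
\[ w=M_0v,\qquad\cM_1=\{M\in\cM:Mv=w\},\qquad T=\{\alpha\text{ critical}:\alpha(v)\ne0\}. \]
By strict convexity, $v$ is a vertex of the unit ball. So each component $v_i\in\A_i$ is nonzero, and only its multiples in $\A_i$ are killed by all the roots that kill it.

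For $M\in\cM_1$, the functional $b=\langle w,M\,\cdot\,\rangle_*$ attains its maximum on the unit ball at $v$. So on $\A_i$ it is a nonnegative multiple of some $\sum_{\Delta_i}e_\alpha\alpha$, with $|e_\alpha|\le1$ and $e_\alpha=\operatorname{sign}\alpha(v)$ when $\alpha(v)\ne0$. Adding $\sum_{\Delta_i}\alpha=0$, we see that
\begin{equation}\label{positive}
b\text{ is a nonnegative combination of the roots with }\alpha(v)\ge0 .
\end{equation}
These roots span $\A^*$. The same statements hold with $(v,w)$ replaced by $(-v,-w)$.

By Corollary \ref{ae}, every $g\in\cL$ satisfies $|\partial_vg|_*\le|w|_*$. Hence $\langle w,\partial_vg\rangle_*\le|w|_*^2$, with equality only where $\partial_vg=w$.

\begin{lemma}\label{persist}
Let $g_k$ be members of $\cL$, or rescalings of $f$ as in the definition of $\cL$. Suppose they converge on a ball to an affine map whose derivative $M'$ has $M'v=w$. Then for large $k$ they are affine on a fixed neighbourhood of the centre, and $M'\in\cM_1$.
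\end{lemma}

\begin{proof}
We have $\partial_vg_k\to w$ weakly, and the limit superior of the essential supremum of $|\partial_vg_k|_*$ is at most $|w|_*$. So the convergence is strong in $L^2$, and Proposition \ref{improve}(a) applies. Applying it to rescalings of $f$ with the same limit gives $M'\in\cM$.
\end{proof}

\begin{lemma}\label{select}
There are $M\in\cM_1$ and $u\in\A$ such that
\begin{enumerate}
\item $\alpha(u)\ne0$ for all $\alpha\in\Delta$, and $\alpha(u)<0$ for $\alpha\in T$;
\item no bent map along a root $\alpha\notin T$, with both pieces in $\cM_1$, equals $M$ on the side of $\ker\alpha$ that does not contain $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha\to\alpha'$ if $\alpha'$ does not vanish on $\cC_\alpha$. Arrows start only at critical roots and stay within a factor. Divide the critical roots into \emph{blocks} under mutual reachability. Call a block $\Xi$ \emph{terminal} if no root outside it is reachable from it, and let $Y_\Xi$ be the span of the $\cC_\alpha$, $\alpha\in\Xi$.

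We claim that the values $(\alpha(t))_{\alpha\in\Xi}$, $t\in Y_\Xi$, are arbitrary if $\Xi$ is not terminal, and arbitrary with sum zero if it is. Indeed, suppose that $\sum m_\alpha\alpha$ vanishes on $Y_\Xi$, where $m\ne0$ is supported in $\Xi$. We may assume that $\mu=\max m$ is positive. If $m_\alpha=\mu$ and $c\in\cC_\alpha$, then $0=\sum_{\alpha'\in\Delta}(m_{\alpha'}-\mu)\alpha'(c)$ is a sum of nonnegative terms. So $m_{\alpha'}=\mu$ whenever $\alpha\to\alpha'$. Hence $\Xi$ is terminal and $m$ is constant on it, which proves the claim.

Let $\Xi\subset\Delta_i$ be terminal and put $\sigma_\Xi=\sum_\Xi\alpha$. Then $|\Xi|\ge2$, and for any two roots of $\Xi$ there is a vector on which only these two roots are nonzero. So if $\Xi\subset T$, then $\Xi$ is the set of all roots that are nonzero on $v_i$. If $\sigma_\Xi=0$, then $\A=Y_\Xi\oplus\bigcap_\Xi\ker\alpha$, so $\Xi=\Delta_i$. In that case $|\Xi|\ge3$ and exactly two roots are nonzero on $v_i$, so $\Xi$ meets both $T$ and its complement.

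Now construct $u$. Treat the non-terminal blocks so that each comes before those reachable from it, adding vectors of $Y_\Xi$ to make all their roots negative on $u$. Perturb $u$ so that no root and no nonzero $\sigma_\Xi$ vanishes on it. If a terminal block $\Xi\subset\Delta_i$ lies in $T$, change the sign of the component $u_i$ if necessary to get $\sigma_\Xi(u)<0$. This is harmless, because $T\cap\Delta_i=\Xi$. Finally, for each terminal $\Xi$ add a vector of $Y_\Xi$. If $\Xi$ lies in $T$ or misses $T$, make its roots equal on $u$. Otherwise make them negative on $\Xi\cap T$ and positive on $\Xi\setminus T$. Then (i) holds, and for each block there is a sign $e_\Xi$ shared by all $\alpha(u)$, $\alpha\in\Xi\setminus T$.

To find $M$, let $\A_\Xi$ be the common kernel of the roots not reachable from $\Xi$. Let $j_\Xi(M)$ be the logarithm of the volume distortion of $M$ on $\A_\Xi$. For a bend along $\alpha$, the difference $j_\Xi(M_+)-j_\Xi(M_-)$ is $\log(1-\alpha(c))<0$ if $\alpha$ is reachable from $\Xi$, and is zero otherwise. Define $J_\Xi$ recursively by $j_\Xi=\sum J_{\Xi'}$, summing over the blocks reachable from $\Xi$, itself included. Then $J_\Xi(M_+)-J_\Xi(M_-)$ is negative if $\alpha\in\Xi$ and zero otherwise. So any minimizer of $\sum e_\Xi J_\Xi$ on $\cM_1$ satisfies (ii).
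\end{proof}

Fix such $M$ and $u$. The lemma remains true if $u$ is moved slightly. For the rest of this section normalize $M=\id$, so that $w=v$ and $b=\langle v,\cdot\rangle_*$.

\subsection{Sides}
A nonzero $\xi\in\A^*$ is a \emph{side} if some $g\in\cL$, $g\ne\id$, is the identity on $\{\xi<0\}$. It is a \emph{sharp side} if $g$ can be chosen to be affine near no point of $\ker\xi$.

\begin{lemma}\label{transverse}
Let $\xi$ be a side with $\xi(v)\ne0$.
\begin{enumerate}
\item If $\xi$ is sharp, it is a positive multiple of an element of $T$.
\item If $\xi(u)>0$, then there is a sharp side $\xi'$ with $\xi'(u)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be a corresponding map and $\Pi=\{\xi<0\}$. Changing the sign of $v$, assume $\xi(v)>0$. Every ray $t-\R_{\ge0}v$ enters $\Pi$. Integrating along it gives
\begin{equation}\label{deficit}
b(g(t))\le b(t),\quad\text{with equality only if $g=\id$ on the ray.}
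\end{equation}
So the fixed point set $\Fix$ of $g$ is stable under $-\R_{\ge0}v$. Its interior $U$ is the affine region containing $\Pi$.

Suppose $I\subset\Delta$ is a basis such that $b$ is a nonnegative combination of $I$, and such that
\begin{itemize}
\item[$(*)$] for all $\alpha\in I$ and $a\in\R$, the set $\Pi\cap\{\alpha<a\}$ is nonempty, and the $\alpha$-basin $D_\alpha(a)$ of level $a$ containing it lies in $\{\alpha\le a\}$.
\end{itemize}
The condition holds for any $\alpha\nparallel\xi$, by Lemma \ref{derivative} at a point of $\Pi$ where $\alpha=a$.

Define $F:\A\to\A$ by $\alpha F(t)=\inf\{a:t\in D_\alpha(a)\}$ for $\alpha\in I$. This map is Lipschitz, with $\alpha F\ge\alpha$ and $\alpha F\ge\alpha g$. On the open set $\{\alpha F>\alpha g\}$ the function $\alpha F$ is locally constant, so it takes a countable set $N_\alpha$ of values there. Let $Z=\{F=g\}$, a closed set containing $\Pi$. On $Z$ we have $b(g(t))=b(F(t))\ge b(t)$. So $Z\subset\Fix$ by (\ref{deficit}), and $F=\id$ on $Z$.

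Call $y$ \emph{generic} if $\alpha(y)\notin N_\alpha$ for all $\alpha\in I$. For generic $y$ we have $F^{-1}(y)\subset Z$, so $F^{-1}(y)$ is $\{y\}$ if $y\in Z$ and is empty otherwise. Suppose a generic point $p$ lies in the closure of $\operatorname{int}Z$. The degree of $F$ on a ball about $p$ is constant for values near $p$. It equals $1$, as we see at a generic value in $\operatorname{int}Z$. So all generic points near $p$ lie in $Z$, and $p\in\operatorname{int}Z$. We have shown:
\begin{equation}\label{stairs}
\partial(\operatorname{int}Z)\text{ lies in countably many hyperplanes }\{\alpha=a\},\ \alpha\in I .
\end{equation}

(i) If $b$ were a nonnegative combination of roots $\alpha\nparallel\xi$, we could choose $I$ among them, by Carath\'eodory's theorem and (R1). But $\ker\xi\subset\partial(\operatorname{int}Z)$, contradicting (\ref{stairs}). So by Farkas' lemma there is $c$ with $b(c)>0$ and $\alpha(c)\le0$ for all $\alpha\nparallel\xi$. By (\ref{positive}), some root $\alpha_0$ with $\alpha_0(v)\ge0$ is positive on $c$. It is a positive multiple of $\xi$, and $c\in\cC_{\alpha_0}$. So $\alpha_0\in T$.

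(ii) If $\xi$ is bounded above on $U$, then by Lemma \ref{persist} a blow-down of $g$ is affine near no point of $\ker\xi$, and $\xi$ itself is sharp. Otherwise use (\ref{positive}) to choose $I$ among the roots with $\alpha(v)\ge0$. If $\alpha\in I$ is proportional to $\xi$, it is a positive multiple of $\xi$ and takes every value on $U$. Then $(*)$ follows from Lemma \ref{derivative} at a point of $U$ where $\alpha=a$, using the ray in direction $-v$ from that point. Along such a ray from any point of $\Fix$, we have $g=\id$ and no $\alpha\in I$ increases. Hence $Z=\Fix$.

Consider the lines in direction $u$ through the nonempty open set $\A\setminus\Fix$. Each comes from $\Pi$ and has a first point in $\partial U$. By (\ref{stairs}) and Baire's theorem, one hyperplane $\{\alpha=a\}$ contains this point for a dense subset of an open set of lines. As $\Fix$ and $\partial U$ are closed, $U$ contains a half-cylinder in direction $u$ whose end lies in $\partial U\cap\{\alpha=a\}$. Blow up at a point of this end. By Lemma \ref{persist} we get a sharp side $\xi'=\pm\alpha$ with $\xi'(u)>0$.
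\end{proof}

\begin{lemma}\label{parallel}
There is no side $\xi$ with $\xi(v)=0$ and $\xi(u)>0$.
\end{lemma}

\begin{proof}
Let $g$ be a corresponding map. For each $t$, the function $s\mapsto b(g(t+sv)-sv)$ is nonincreasing. It is bounded, because $g$ fixes a parallel line. So subsequential limits $g_\pm\in\cL$ of $g(\cdot+sv)-sv$, as $s\to\pm\infty$, satisfy $\partial_vg_\pm=v$. If both were the identity, the monotone functions would be constant, and then $g=g_+=\id$. So one of them, $h$, is not the identity.

The derivative of $h$ is constant on $W+\R v$. By maximality of $\dim W$ and Lemma \ref{onesign}, $h$ is a homeomorphism. Let $U\ne\A$ be its affine region containing $\{\xi<0\}$. Slide a ball from this half-space in direction $u$, towards a point outside $U$, until it first touches $\partial U$. The outward conormal $\xi'$ at the point of contact has $\xi'(u)\ge0$. Lemma \ref{bend} gives a bent map in $\cL$, along a root $\alpha$ proportional to $\xi'$, which is the identity on $\{\xi'\le0\}$. As $\alpha(u)\ne0$, this half-space does not contain $u$. Both pieces fix $v$, so $\alpha(v)=0$, and both lie in $\cM_1$ by Lemma \ref{persist}. This contradicts Lemma \ref{select}(ii).
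\end{proof}

Since the roots in $T$ are negative on $u$, the two lemmas show that no side is positive on $u$. As $u$ may be moved slightly,
\begin{equation}\label{noside}
\xi(u)<0\quad\text{for every side }\xi .
\end{equation}

\subsection{Proof of Theorem \ref{localhomeo}}
Let $O_\delta$ be the open set of points $q\in B(p_0,\delta)$ near which $f$ is affine with $|df(q)-M|<\delta$. We claim that for some small $\delta$, the affine region $U$ of each $q\in O_\delta$ contains the truncated cone $\bigcup_{0<s\le\delta}B(q+su,\delta s)$.

Suppose this fails for $\delta$ and $q$. Take $\epsilon<\delta$ with $\overline B(q,\epsilon)\subset U$, and the first $s$ for which $\overline B(q+su,\epsilon+\delta s)$ meets $\partial U$, at $z$ say. The outward unit conormal $\xi$ at $z$ has $\xi(u)\ge-\delta$. Rescale $f$ with centre $z$ and ratio $\delta\epsilon$, and let $\delta\to0$. A limit $g\in\cL$ is the identity on a half-space $\{\xi<0\}$ with $\xi(u)\ge0$, and $g\ne\id$ by Lemma \ref{persist}. This contradicts (\ref{noside}) and proves the claim.

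By continuity of $\cM(\cdot)$ at $p_0$, every point of $\Sigma$ near $p_0$ lies in the closure of $O_\delta$, hence in its boundary. By the claim, in a small cylinder about $p_0$ with axis $u$, the set $O_\delta$ is the region above a Lipschitz graph through $p_0$. There $f$ is affine. The region below the graph is connected and misses $\Sigma$, so the Jacobian has one sign on it. This is the opposite sign, because $p_0\in\Sigma$. A blow-up of $f$ at a point where the graph is differentiable now contradicts Lemma \ref{fold}. \qed

\section{Patching}
We return to a quasi-isometric embedding $\phi:G\to G'$ and write $f_x(t)$ for the height of $\phi(x,t)$. We have to show that these maps agree on different flats. After a bounded change, $\phi$ is Borel.

\subsection{Random flats}\label{random}
Let $\phi_k$ be $(\kappa,C)$ quasi-isometric embeddings that send the identity to the identity, and let $R=R_k\to\infty$. Let $x,x'\in\HH$, depending on $k$, satisfy $\rho_\alpha(0,x),\rho_\alpha(0,x')\le R$ for all $\alpha$. For $\alpha\in\Delta$ and $a\in\mathbb Q$, let $\zeta_\alpha^a$ be independent and uniformly distributed in the $\rho_\alpha$-ball of level $aR$ about $0$.

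Let $\mathcal F$ be the countable family of flats $z$ for which each $z_\alpha$ is one of $x_\alpha$, $x'_\alpha$, $x_\alpha+\zeta^a_\alpha$, $x'_\alpha+\zeta_\alpha^a$. In the last two cases we say that $z$ is \emph{random in $\alpha$ below $a$}.

\begin{proposition}\label{key}
There is $L=L(\kappa,G,G')$ with the following property. For suitable values of the $\zeta^a_\alpha$, and along a subsequence, $f_z(Rt)/R$ converges for each $z\in\mathcal F$ to an $L$-Lipschitz map $h_z$, which is light with constant $L$. If $z$ is random in $\alpha$ below $a$, then $h_z$ is $(L,\{\alpha\})$-confining on $\{\alpha<a\}$. Suppose moreover that $z'\in\mathcal F$ differs from $z$ only in a coordinate $\alpha_0\ne\alpha$, with $\rho_{\alpha_0}(z,z')\le cR$, $c\in\mathbb Q$. Then $h_z$ and $h_{z'}$ define an $(L,\{\alpha\})$-confining map on the double of $\{\alpha<a\}$ along $\{\alpha_0\ge c\}$.

This proposition does not use the hypotheses on the roots of $G$.
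\end{proposition}

\begin{proof}
We use the following consequence of (\ref{chain}) and (\ref{dist}). If two points of $G$ are joined by $R^{O(1)}$ steps of bounded length, along which $\beta$ of the image height is at most $s$, then their images have $\rho_\beta\le s+O(\log R)$. Limits exist by the Arzel\`a--Ascoli theorem, and this remark, applied to all $\beta$, shows that they are light.

Fix $z,z',\alpha,a,c$ as in the statement, allowing $z'=z$. Condition on all coordinates except the common $\alpha$-coordinate $X$. A \emph{node} is one of the two flats together with a point $t\in\mathbb Z^n$, $|t|\le R^2$. Nodes are adjacent if they are lattice neighbours in one flat, or have the same $t$ with $\alpha_0(t)\ge cR$. Fix a node at $t$, and an integer $r\ge\sqrt R$ with $\alpha(t)+r\le aR$. Let $y$ be the image height of this node. Call $X$ \emph{bad} if for every $\beta$ there is a chain from our node to a node with $\alpha\ge\alpha(t)+r$, along which $\beta$ of the image height is at most $\beta(y)+2r/L$. Label a bad $X$ by the end nodes of such chains and the integer part of $y$. There are $R^{O(1)}$ labels.

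Suppose bad values $X,X'$ have the same label and
\[ \alpha(t)+r/2\le\rho_\alpha(X,X')\le\alpha(t)+r . \]
For each $\beta$, the two chains end at points of $G$ a bounded distance apart, so we can concatenate them. By the opening remark, the images of the two starting points are at distance $O(r/L+\log R)$. The starting points themselves are at distance comparable to $r$. This is impossible for $L$ large in terms of $\kappa,G,G'$ and $k$ large.

So in a $\rho_\alpha$-ball of level $\alpha(t)+r-C$, the bad values are covered by $R^{O(1)}$ balls of level $\alpha(t)+r/2$. Covering the range of $X$ by balls of the first kind with bounded overlap, we see that $X$ is bad with probability at most $R^{O(1)}e^{-\sqrt R/C}$. Summed over all nodes and all $r$, this still tends to zero. By a diagonal choice, we may fix the $\zeta^a_\alpha$ so that for each of the countably many choices of $z,z',\alpha,a,c$, nothing is bad once $k$ is large. If the limit were not confining, lattice approximations of the paths witnessing this would make $X$ bad.
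\end{proof}

\subsection{Weak height preservation}
A given flat need not behave like a random one, and the next two lemmas deal with this. Fix a set $I\subset\Delta$ that is maximal subject to the cone
\[ K=\{t:\alpha(t)<0\text{ for all }\alpha\in I\} \]
being nonempty, and fix $u\in K$. By Gordan's theorem, $-\alpha_0$ is a nonnegative combination of $I$ for every $\alpha_0\notin I$. In particular $I$ spans $\A^*$, and $\alpha_0>0$ on $K$.

\begin{lemma}\label{nearwall}
Let $\alpha_0\notin I$, and let $h_1,h_2$ define an $(L,I)$-confining map $h$ on the double of $B=B(p,r)$ along $\{\alpha_0\ge c\}$. Suppose $h_1$ is light with constant $L$, and locally $L$-confining on $B\cap\{\alpha_0<c\}$. If $\epsilon=c-\alpha_0(p)$ satisfies $0<\epsilon<r/C$, for a suitable $C=C(L,\Delta,\Delta')$, then $h_1(p)=h_2(p)$.
\end{lemma}

\begin{proof}
By Theorem \ref{localhomeo}, $h_1$ is a local homeomorphism on $B\cap\{\alpha_0<c\}$. By continuity we may assume that $y=h_1(p)$ is regular for both maps and is not in the image of $\{\alpha_0=c\}$.

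The part of the double where $\alpha_0\le c$ is a manifold $X$. Let $N$ be the component of $\{\alpha_0>c-2\epsilon,\ |h-y|<2C_0\epsilon\}$ in $X$ that contains $p$ in the first sheet, where $C_0$ is chosen below. Since $|h_1-h_2|=O(\epsilon)$ in this slab, lightness shows that $N$ has diameter $O(\epsilon)$. So it lies well inside $B$ if $C$ is large.

Among the finitely many preimages of $y$ in $N$ lying over $p+\overline K$, let $q$ minimize $\sum_I\alpha$. Let $E=E(q,\delta)$ with $\delta$ small. On $E$ we have $\alpha_0\ge\alpha_0(q)-\epsilon/2\ge c-3\epsilon/2$. So by (E1), the degree of $h$ on $E\cap N$ is constant along the segment from $y$ to $y+C_0\epsilon\omega$. By (E2), at a preimage in $E\cap N$ of the endpoint, every $\alpha\in I$ would be smaller than $\alpha(q)$ by a definite multiple of $C_0\epsilon$. For large $C_0$ this forces $\alpha_0>c$, which does not occur in $X$. So the degree is zero, and $E\cap N$ contains a second preimage of $y$. For small $\delta$ it lies over $q+\overline K$. By minimality it is the copy of $q$ in the other sheet. Thus $h_1(q)=h_2(q)=h_1(p)$.

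It remains to show that $q=p$, which we do by the argument of the Tietze--Nakajima theorem. Let
\[ Q=\{t:\alpha(t)\ge\min(\alpha(p),\alpha(q))\text{ for all }\alpha\in\Delta\}. \]
By (R3) this polytope has diameter $O(\epsilon)$. On it $\alpha\ge\alpha(q)$ for $\alpha\in I$, so $\alpha_0\le\alpha_0(q)<c$. Hence each point of $Q$ has a neighbourhood on which $h_1$ is a confining homeomorphism onto a ball. Basins there are preimages of half-spaces, so the image of each $\{\alpha\ge a\}$ is convex, and so is the image of the part of $Q$ in the neighbourhood. Take a path from $p$ to $q$ in $Q$ whose image has minimal length. The image is locally straight, so it is a segment. As its endpoints coincide, $p=q$.
\end{proof}

\begin{lemma}\label{unique}
Let $\alpha_0\notin I$, and let $h_1,h_2$ be locally $L$-confining maps on $K$ that define an $(L,I)$-confining map on the double of $K$ along $\{\alpha_0\ge c\}$. Then $h_1=h_2$.
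\end{lemma}

\begin{proof}
The maps agree on $K+su$ for large $s$. It suffices to show that if they agree on $K+su$, then they agree on $K'=K+(1-\eta)su$, for a small $\eta>0$ independent of $s$. On $K'$ we have $|h_1-h_2|\le C\eta s$. By Theorem \ref{localhomeo}, both maps are $C$-bilipschitz on balls of radius $s/C$ centred in $K'$.

Let $q\in K'$ be such that $y=h_1(q)$ is regular for both maps. Lift the ray $y+\tau\omega(q)$ by $h_1$, starting at $q$. The lift stays in every $E(q,\delta)$, hence in $q+\overline K$, so it exists for all $\tau$. By (E2) and convexity of $K$, the ball of radius $c_1\tau/L$ about its position at time $\tau$ also lies in $q+\overline K$. So $\alpha_0\to\infty$ along the lift, and it reaches the glued part of the double.

From there, lift the ray backwards by $h_2$. This lift also stays in every $E(q,\delta)$, so it exists down to $\tau=0$. For small $\eta$ it stays within $C\eta s$ of the first lift, by continuity and the local bilipschitz bound. We obtain $q'\in q+\overline K$ with $h_2(q')=y$ and $|q'-q|\le C\eta s$. By symmetry there is $q''\in q'+\overline K$ with $h_1(q'')=y$ and $|q''-q'|\le C\eta s$. Local injectivity gives $q''=q$. As $\overline K$ contains no line, $q'=q$. Thus $h_1=h_2$ on a dense subset of $K'$.
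\end{proof}

\begin{theorem}\label{weak}
For every $\epsilon>0$ there is $C_\epsilon=C_\epsilon(\kappa,C,G,G')$ such that, for all $x,x'$ and $t$,
\[ |f_x(t)-f_{x'}(t)|\le\epsilon\,d((x,t),(x',t))+C_\epsilon . \]
\end{theorem}

\begin{proof}
By (\ref{dist}) it suffices to treat $x,x'$ that differ in a single coordinate $\alpha_1$. Suppose the estimate fails. After left translations we are in the setting of Section \ref{random}, with $\rho_{\alpha_1}(x,x')=R$ and $h_x(0)\ne h_{x'}(0)$. Choose $I$ as above containing $I(\alpha_1)$, so that $\alpha_1\notin I$.

For $J\subset\Delta\setminus I$ and rationals $a_\alpha$, $\alpha\in J$, let $z$ have coordinates
\[ x_\alpha+\zeta_\alpha^0\ \ (\alpha\in I),\qquad x_\alpha+\zeta_\alpha^{a_\alpha}\ \ (\alpha\in J),\qquad x_\alpha\ \text{ otherwise}. \]
We claim that $h_z$ is locally $L$-confining on $K\cap\{\alpha<a_\alpha\text{ for all }\alpha\in J\}$. For $J=\Delta\setminus I$ this is Proposition \ref{key}. Otherwise we use downward induction on $J$. Take $\alpha_0\notin I\cup J$, a point $p$ of the domain, and a rational $c$ slightly larger than $\alpha_0(p)$. Let $z'$ correspond to $J\cup\{\alpha_0\}$, with $a_{\alpha_0}=c$. By induction and Proposition \ref{key}, Lemma \ref{nearwall} applies to $h_1=h_{z'}$ and $h_2=h_z$ at all points near $p$. So $h_z=h_{z'}$ near $p$, which proves the claim.

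Now take $J=\emptyset$, and do the same for $x'$. We get two locally confining maps on $K$, coming from flats that differ only in the coordinate $\alpha_1$. By Proposition \ref{key} and Lemma \ref{unique} they are equal. Their values at $0$ are $h_x(0)$ and $h_{x'}(0)$, because adding the $\zeta_\alpha^0$ moves a point of height $0$ a bounded distance. This is a contradiction.
\end{proof}

\begin{corollary}\label{limits}
Any limit of rescalings, with ratios tending to infinity, of the maps $f_x$ of $(\kappa,C)$ quasi-isometric embeddings is an $L$-confining bilipschitz homeomorphism $\A\to\A'$. The $f_x$ are quasi-isometries with uniform constants.
\end{corollary}

\begin{proof}
After left translations the limit is a map $h_x$ as in Section \ref{random}. By Theorem \ref{weak} it equals $h_z$, where $z$ is random below $a$ in every root. As $a$ is arbitrary, $h_x$ is $L$-confining on $\A$, and Theorem \ref{localhomeo} applies. If the $f_x$ had no uniform lower bound, or were not uniformly coarsely onto, some limit would fail to be injective or surjective.
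\end{proof}

\subsection{Flats go to flats, and the consequences}

\begin{proof}[Proof of Theorem \ref{main}]
All constants below depend only on $\kappa,C,G,G'$. Fix $x$ and $\beta$, and let $y(s)$, $s\in\A'$, be the $\beta$-coordinate of $\phi(x,t)$ for some $t$ with $|f_x(t)-s|\le C$. By Corollary \ref{limits} and (\ref{dist}),
\[ |e^{-\beta(s)\Theta_\beta}(y(s)-y(s'))|\le C\quad\text{when }|s-s'|\le1 . \]
Let $e$ be the unit vector with $\beta(e)=1$. Summing a geometric series, we see that $y(s-je)$ converges as $j\to\infty$. The limit $g_\beta(x)$ does not depend on $s$, and $\rho_\beta(y(s),g_\beta(x))\le\beta(s)+C$. Therefore
\[ d\big(\phi(x,t),(g(x),f_x(t))\big)\le C , \]
and $\phi$ takes the flat $x$ to within bounded Hausdorff distance of the flat $g(x)$.

Let $\tilde x$ differ from $x$ only in the coordinate $\alpha$, with $\rho_\alpha(x,\tilde x)=a$. Computing the distance from $(x,t)$ to the flat $\tilde x$ before and after applying $\phi$, we get
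\begin{equation}\label{walls}
(a-\alpha(t))^+\asymp\max_\beta\big(\rho_\beta(g(x),g(\tilde x))-\beta f_x(t)\big)^+ .
\end{equation}
Say that $\beta$ \emph{records} $\alpha$ if $g_\beta$ depends on the coordinate $\alpha$. By (\ref{walls}) every root is recorded. Let $h$ be a blow-down of $f_x$ along a fixed sequence of ratios. It is a homeomorphism, and by Theorem \ref{weak} it does not depend on $x$. If $\beta$ records $\alpha$, then (\ref{walls}) gives $\beta h\ge0$ on $\{\alpha\ge0\}$. As $h$ is open, $\beta h>0$ on $\{\alpha>0\}$.

Fix $\alpha_0$ and a basis $I\subset\Delta$ containing $I(\alpha_0)$. We claim that no $\beta$ records both $\alpha_0$ and a root of $I$. Take $t$ on which all roots of $I$ are positive, and $t'$ with $h(t')=-h(t)$. Every $\beta$ that records a root of $I$ is negative on $h(t')$. So every root recorded by such a $\beta$ is negative on $t'$. This includes all of $I$, so by (R2) it cannot include $\alpha_0$.

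Let $x,x'$ differ only in the coordinate $\alpha_0$, and let $\alpha\in I$. Form $\tilde x,\tilde x'$ by making the same change in the coordinate $\alpha$. By the claim, $\rho_\beta(g(x),g(\tilde x))=\rho_\beta(g(x'),g(\tilde x'))$ for all $\beta$. Given $t$, choose $t'$ with $|f_{x'}(t')-f_x(t)|\le C$. Then (\ref{walls}) gives $(a-\alpha(t))^+\asymp(a-\alpha(t'))^+$ for every $a$, so $|\alpha(t)-\alpha(t')|\le C$. As $I$ is a basis, $|t-t'|\le C$, and so $|f_x(t)-f_{x'}(t)|\le C$.

Changing the coordinates one at a time, we find that every $f_x$ is uniformly close to $f=f_0$. The assertion about half-spaces follows from (\ref{walls}).
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{standard}]
Assume $f(0)=0$. If the blow-down $h$ were not linear, Corollary \ref{ae} and Lemma \ref{bend} would produce a bend. So $h$ is an admissible linear map $M$, and $\alpha$ is recorded only by the $\beta$ with $\beta M=\lambda\alpha$, $\lambda>0$. Hence $g_\beta$ depends only on $x_\alpha$, and the remaining coordinates of $g$ are constant. Now (\ref{walls}) has a single term on the right, and gives
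\begin{equation}\label{single}
\beta f(t)=\rho_\beta(g(x),g(\tilde x))+O(1)\quad\text{whenever }\alpha(t)=\rho_\alpha(x,\tilde x).
\end{equation}
So $\alpha(M^{-1}f(t))=q_\alpha(\alpha(t))+O(1)$ for coarsely Lipschitz functions $q_\alpha$. Take a circuit through $\alpha$ with at least three elements. Its relation gives $\sum m_{\alpha'}q_{\alpha'}(a_{\alpha'})=O(1)$ whenever $\sum m_{\alpha'}a_{\alpha'}=0$. Setting all but three variables to zero, we deduce that $q_\alpha(a+a')-q_\alpha(a)-q_\alpha(a')$ is bounded. So $q_\alpha$ is at bounded distance from the linear function $\lim_j2^{-j}q_\alpha(2^ja)$, which is the identity because $h=M$. Thus $f=M+O(1)$, and (\ref{single}) is the bilipschitz condition of Definition \ref{defstandard}.
\end{proof}

\head{Bent embeddings} We now prove the second part of Theorem \ref{standard}. Let $h$ be the bent map of a bend along $\alpha_0$. Then
\[ h^{-1}(y)=M_-^{-1}y+\frac{\alpha_0(M_-^{-1}y)^+}{1-\alpha_0(c)}\,c . \]
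So $\alpha h^{-1}=\min(\alpha M_-^{-1},\alpha M_+^{-1})$ for $\alpha\ne\alpha_0$, while $\alpha_0h^{-1}$ is an increasing function of $\alpha_0M_-^{-1}$. In all cases
\[ \alpha\circ h^{-1}=\min_{\beta\in B_\alpha}\gamma_{\alpha\beta}^{-1}\circ\beta \]
for a set $B_\alpha\subset\Delta'$ and increasing bilipschitz functions $\gamma_{\alpha\beta}$.

Each $\exp(\gamma_{\alpha\beta}\circ\rho_\alpha)$ is a doubling quasi-metric on $V_\alpha$. By Assouad's theorem \cite{As}, every sufficiently small power $\theta$ of a doubling quasi-metric has a bilipschitz embedding in some $\R^N$. Choose one $\theta$ and one $N$ for all pairs. Let $V'_\beta$ have a summand $\R^N$, on which $\Theta_\beta=\theta$, for each $\alpha$ with $\beta\in B_\alpha$, and let $g$ be the product of the embeddings. Add to each $V'_\beta$ one more line, on which $g$ vanishes. Since $\Delta'$ spans positively, the eigenvalues on these lines can be chosen to make $G'$ unimodular.

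Now $\rho_\beta(g(x),g(x'))=\max_\alpha\gamma_{\alpha\beta}(\rho_\alpha(x,x'))+O(1)$, so
\[ \max_\beta\big(\rho_\beta(g(x),g(x'))-\beta h(t)\big)^+\asymp\max_\alpha\big(\rho_\alpha(x,x')-\alpha(t)\big)^+ . \]
By (\ref{dist}), $g\times h$ is a quasi-isometric embedding. The map $h$ is not at bounded distance from an affine map. \qed

\begin{proof}[Proof of Corollary \ref{cases}]
In case (i) there is no bend. In case (ii), a bend would give a map $t\mapsto t-\alpha(t)c$ whose transpose permutes the rays of $\Delta$. A power of it fixes every ray. Then every root is a multiple of $\alpha$ or vanishes on $c$, contrary to (R1). In case (iii), Proposition \ref{key} and Lemma \ref{derivative}, applied to a coarse inverse of $\phi$, give an admissible map from $\A'$ to $\A$. So (ii) holds.

Conversely, if $\alpha$ is critical, take $M_-=\id$ and $M_+t=t-\alpha(t)c$ for a small nonzero $c\in\cC_\alpha$. Let $\Delta'$ represent the rays of $\Delta\cup\Delta M_+^{-1}$, and apply Theorem \ref{standard}.
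\end{proof}

For example, every root of $\R^{n+1}\rtimes\R^n$, with $\R^n$ acting by the positive diagonal matrices of determinant one, is critical. So for $n\ge2$ this group has bent embeddings. A group of rank two whose roots are the vertices of a regular pentagon has no critical root, so all its embeddings in rank two are close to standard ones.

\head{Folded embeddings} Finally we prove Theorem \ref{rankone}. Taking the product with the identity on the other factors, we may assume that $G$ has rank one. By Assouad's theorem, $G$ has a standard embedding in some $(\R^N\oplus\R^N)\rtimes\R$, where $t$ acts by $(e^t,e^{-t})$.

Define $P:\R^N\to\mathbb C^{3N}$ by $P(x)=(\exp(2\pi i\,2^{j/3}x_l))_{j,l}$, where $0\le j\le2$ and $1\le l\le N$. By a theorem of Perron \cite[Chapter II]{Sc}, for every integer $m\ne0$ one of $2^{1/3}m$ and $2^{2/3}m$ is at distance at least $|m|^{-1/2}/C$ from $\mathbb Z$. Hence
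\[ C^{-1}\min(|x-x'|,|x-x'|^{-1/2})\le|P(x)-P(x')|\le C\min(|x-x'|,1). \]
Let $s\in\R$ act on $\R^{2N}\oplus(\R\times\mathbb C^{3N})$ by $(e^s,e^{-s})$, and put
\[ \Phi(x,y,t)=\begin{cases}\big((x,y),(0,P(x)),|t|\big)&t<0,\\ \big((x,y),(1,P(y)),|t|\big)&t\ge0.\end{cases} \]
A change of $t$ by at most $1$, of $x$ by at most $e^t$, or of $y$ by at most $e^{-t}$ moves $\Phi$ a bounded distance. So $\Phi$ is coarsely Lipschitz.

For the lower bound, let $a=\log|x-x'|$ and $b=\log|y-y'|$. By (\ref{dist}) we must show that the distance between the images coarsely dominates $|t-t'|$, $a-t$ and $b+t$. It dominates $\big||t|-|t'|\big|$, $a-|t|$ and $b-|t|$. If $t$ and $t'$ fall in different cases of the definition, it also dominates $|t|$, which suffices. If both are negative, only $a+|t|$ remains. For $a\le0$ this is controlled directly by the coordinate $P(x)$. For $a>0$ that coordinate controls $|t|-a/2$, and
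\[ a+|t|=3(a-|t|)+4(|t|-a/2). \]
The case $t,t'\ge0$ is symmetric. So $\Phi$ is a quasi-isometric embedding.

If its restriction to $G$ were at bounded distance from a product map $g\times f$, then letting $t\to-\infty$ and $t\to+\infty$ in one flat would show that the second coordinate of $g$ equals both $(0,P(x))$ and $(1,P(y))$. This is impossible. \qed

\begin{thebibliography}{EFW2}
\bibitem[As]{As} P. Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France 111 (1983), 429--448.
\bibitem[EFW1]{EFW1} A. Eskin, D. Fisher, K. Whyte, \emph{Coarse differentiation of quasi-isometries I: spaces not quasi-isometric to Cayley graphs}, Ann. of Math. 176 (2012), 221--260.
\bibitem[EFW2]{EFW2} A. Eskin, D. Fisher, K. Whyte, \emph{Coarse differentiation of quasi-isometries II: rigidity for Sol and lamplighter groups}, Ann. of Math. 177 (2013), 869--910.
\bibitem[Fe]{Fe} T. Ferragut, \emph{Geometric rigidity of quasi-isometries in horospherical products}, arXiv:2211.04093.
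\bibitem[FW]{FW} D. Fisher, K. Whyte, \emph{Quasi-isometric embeddings of symmetric spaces}, Geom. Topol. 22 (2018); arXiv:1407.0445.
\bibitem[Fo]{Fo} M. K. Fort, Jr., \emph{Points of continuity of semi-continuous functions}, Publ. Math. Debrecen 2 (1951), 100--102.
\bibitem[Ng]{Ng} T. Nguyen, \emph{Quasi-isometric embeddings of symmetric spaces and lattices: reducible case}, arXiv:1810.09637.
\bibitem[OA]{OA} OpenAI, \emph{Quasi-isometric recognition of virtually polycyclic groups}, preprint, September 2026, github.com/openai/math.
\bibitem[Ox]{Ox} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.
\bibitem[P1]{P1} I. Peng, \emph{Coarse differentiation and quasi-isometries of a class of solvable Lie groups I}, Geom. Topol. 15 (2011), 1883--1925.
\bibitem[P2]{P2} I. Peng, \emph{Coarse differentiation and quasi-isometries of a class of solvable Lie groups II}, Geom. Topol. 15 (2011), 1927--1981.
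\bibitem[Ri]{Ri} S. Rickman, \emph{Quasiregular Mappings}, Springer, 1993.
\bibitem[Sc]{Sc} W. M. Schmidt, \emph{Diophantine Approximation}, Lecture Notes in Math. 785, Springer, 1980.
\end{thebibliography}

\end{document}
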